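\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title[Global bases without the grand loop]
{Global bases for quantum Borcherds-Bozec algebras without the grand loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

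\begin{abstract}
We give a short proof of the balanced triple theorem that defines the global
bases of quantum Borcherds-Bozec algebras and of their integrable highest weight
modules. It is a single induction on Lusztig's bilinear form, and it does not
use the existence of crystal bases.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The {\it quantum Borcherds-Bozec algebras} come from Bozec's study of perverse
sheaves for quivers with loops \cite{Bozec15}. Their negative halves have one
generator for each real index and infinitely many for each imaginary index.
In \cite{Bozec16}, Bozec used {\it primitive generators} to define Kashiwara
operators, and he constructed the crystal bases
$(\cL(\infty),\mathcal B(\infty))$ of $U_q^-(\g)$ and
$(\cL(\lambda),\mathcal B(\lambda))$ of $V(\lambda)$.

Canonical bases of quantum groups are due to Lusztig \cite{Lus90, Lusztig} and,
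under the name of {\it global bases}, to Kashiwara \cite{Kas91}. Kashiwara's
construction has two stages. The grand-loop argument produces the crystal bases,
and a second induction, on three interlocking statements, lifts them to global
bases. Jeong, Kang and Kashiwara carried this out for quantum Borcherds algebras
\cite{JKK}. For quantum Borcherds-Bozec algebras, Fan, Kang, Kim and Tong
\cite{FKKT} started from Bozec's crystal bases and proved that the natural maps
\[
U^-_{\mathbb A}(\g)\cap\cL(\infty)\cap\cL(\infty)^-\to\cL(\infty)/q\cL(\infty),
\qquad
V(\lambda)^{\mathbb A}\cap\cL(\lambda)\cap\cL(\lambda)^-\to\cL(\lambda)/q\cL(\lambda)
\]
are isomorphisms. Their proof runs over compositions and partitions, with a
separate argument for isotropic indices. Fan, Han, Kang and Kim \cite{FHKK}
later went through both stages again with modified Kashiwara operators.

The purpose of this paper is to prove these isomorphisms directly
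(Theorem \ref{main}). We need no grand loop, no crystal basis, no tensor product
rule and no compositions or partitions. Apart from Bozec's basic facts on
primitive generators (Proposition \ref{prim}), we quote only standard formulas
for $U_q(\mathfrak{sl}_2)$.

We show by induction on the degree that the integral form is spanned by a space
$H$ of bar-invariant vectors on which the bilinear form is positive definite at
$q=0$. A rank one argument gives such spaces $H_i$ and $H_k^*$ for the ideals
generated by one generator on the left and on the right. The same argument shows
that the orthogonal projection $p_k$ onto $H_k^*$ preserves each $H_i$
(Proposition \ref{pair}). The operator $\sum_k p_k$ has positive eigenvalues on
every $H_i$, hence on $H=\sum_iH_i$, and this forces the form to be positive
definite on $H$. The crystal lattices are identified only afterwards, and
$V(\lambda)$ is treated by adding one index to the datum.

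Several ingredients are borrowed. The descending induction on powers of a
generator, and the idea of comparing left ideals with right ideals, come from
\cite[Section 7]{Kas91}. The description of a crystal lattice by a bilinear form
is in \cite[Section 5]{Kas91} and \cite[Chapter 14]{Lusztig}, the twisted
commutators are those of \cite[Chapter 38]{Lusztig}, and Lemma \ref{linear} is
the usual Kazhdan-Lusztig correction. Treating primitive elements as simple
generators goes back to Sevenhant and Van den Bergh \cite{SV}. Enlarged Cartan
data are used to realize modules in \cite{Li, FL, FH}. What is new, as far as we
know, is to prove positivity within the induction by means of the projections
$p_k$. This is the step that removes the grand loop.

The paper has five sections. Section 1 recalls the objects in the main theorem.
Section 2 contains the rank one computations and Section 3 the linear algebra.
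The induction is carried out in Section 4. In Section 5 we identify the crystal
lattices and obtain the global bases.

\section{Quantum Borcherds-Bozec algebras}

Let $I$ be a finite or countable set and let $(a_{ij})_{i,j\in I}$ be an even
symmetrizable Borcherds-Cartan matrix. Thus $a_{ii}\in\{2,0,-2,\dots\}$,
$a_{ij}\in\Z_{\le0}$ for $i\ne j$, and $r_ia_{ij}=r_ja_{ji}$ for some positive
integers $r_i$. Fix a Borcherds-Cartan datum with simple roots $\alpha_i$, simple
coroots $h_i$, dominant integral weights $P^+$, and a symmetric form satisfying
$(\alpha_i,\mu)=r_i\langle h_i,\mu\rangle$. The subsets $I^{\rm re}$,
$I^{\rm im}$, $I^{\rm iso}$ of $I$ are defined by $a_{ii}=2$, $a_{ii}\le0$,
$a_{ii}=0$, respectively. Put
\[
I^\infty=(I^{\rm re}\times\{1\})\cup(I^{\rm im}\times\Z_{>0}).
\]
For $j=(i,l)\in I^\infty$ we write $\alpha_j=l\alpha_i$ and $K_j=q^{lr_ih_i}$,
so that $K_j$ acts on vectors of weight $\mu$ by $q^{(\alpha_j,\mu)}$.

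Let $U_q(\g)=U^-U^0U^+$ be the quantum Borcherds-Bozec algebra over $\K=\Q(q)$.
As in \cite[Section 2]{FKKT}, Lusztig's form is normalized so that
$(f_{il},f_{il})_L\in1+q\Z_{\ge0}[[q]]$ for the Chevalley generators $f_{il}$.
The bar involution of $U^-$ fixes the $f_{il}$ and inverts $q$. The following
facts are due to Bozec; for the symmetrizable formulation see also \cite{KK} and
\cite[Sections 2 and 3]{FKKT}.

\begin{proposition}[\cite{Bozec15, Bozec16}]\label{prim}
For $j\in I^\infty$ there are primitive generators $\ta_j\in U^+_{\alpha_j}$ and
$\tb_j\in U^-_{-\alpha_j}$, scalars $\tau_j\in\K^\times$, and linear operators
$e'_j$ on $U^-$ with the following properties.
\begin{itemize}
\item[(a)] The $\ta_j$ generate $U^+$, the $\tb_j$ generate $U^-$, and
$\overline{\tb_j}=\tb_j$.
\item[(b)] $\ta_j\tb_k-\tb_k\ta_j=\delta_{jk}\tau_j(K_j-K_j^{-1})$.
\item[(c)] $e'_j1=0$ and $e'_j\tb_k=q^{-(\alpha_j,\alpha_k)}\tb_ke'_j+\delta_{jk}$.
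\item[(d)] A vector of non-zero weight in $U^-$ that is killed by all $e'_j$ is zero.
\end{itemize}
\end{proposition}

Part (d) expresses the non-degeneracy of $(\ ,\ )_L$ on $U^-$, since
$(\tb_jx,y)_L=\tau_j(x,e'_jy)_L$.

For $\lambda\in P^+$, let $V(\lambda)$ be the irreducible module with highest
weight vector $v_\lambda$, with the involution
$\overline{xv_\lambda}=\overline xv_\lambda$ $(x\in U^-)$. Let $W$ be $U^-$ or
$V(\lambda)$, and let $W^j$ be the kernel of $e'_j$ or of $\ta_j$, respectively.
Then $W=\bigoplus_{n\ge0}\tb_j^nW^j$. (This is also part of Proposition
\ref{lattice} below.) For $j=(i,l)$, let $\tb_j^{(n)}$ be the usual divided power
if $i\in I^{\rm re}$, and $\tb_j^n$ otherwise. Extend scalars to $\F(q)$, where
$\F\supset\Q$ is a field containing the square roots below. The {\it Kashiwara
operators} are given by
\begin{equation}\label{kas}
\widetilde f_j(\tb_j^{(n)}w)=\kappa_{j,n}\,\tb_j^{(n+1)}w\quad(w\in W^j),\qquad
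\kappa_{j,n}=\begin{cases}\sqrt{l/(n+1)}&\text{if }i\in I^{\rm iso},\\
1&\text{otherwise.}\end{cases}
\end{equation}

These are the operators of \cite{Bozec16, FKKT}. Indeed, for imaginary $i$ those
papers expand a vector as a sum of terms $\tb_{ic_1}\cdots\tb_{ic_r}u$ with
$u\in\bigcap_kW^{(i,k)}$. If $i\notin I^{\rm iso}$, their operator multiplies
each term by $\tb_{il}$. If $i\in I^{\rm iso}$, it multiplies a term with exactly
$n$ factors $\tb_{il}$ by $\sqrt{l/(n+1)}\,\tb_{il}$. Such a term lies in
$\tb_{il}^nW^{(i,l)}$, because for $k\neq l$ the element $\tb_{ik}$ commutes
with $\tb_{il}$, $e'_{il}$ and $\ta_{il}$.

Put $\mathbb A=\F[q,q^{-1}]$, and let $\mathbb A_0$ and $\mathbb A_\infty$ be the
local rings of $\F(q)$ at $0$ and $\infty$. The lattices $\cL(\infty)$ and
$\cL(\lambda)$ are the $\mathbb A_0$-spans of all monomials in the
$\widetilde f_j$ applied to $1$ and to $v_\lambda$. Their images under the bar
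involution are $\cL(\infty)^-$ and $\cL(\lambda)^-$. Finally,
$U^-_{\mathbb A}(\g)$ is the $\mathbb A$-algebra generated by all $\tb_j^{(n)}$,
and $V(\lambda)^{\mathbb A}=U^-_{\mathbb A}(\g)v_\lambda$.

\section{The bilinear form and \texorpdfstring{$i$}{i}-strings}

Until Theorem \ref{main} we work over $\K$. Put $\cA=\Q[q,q^{-1}]$, and let
$\cA_0$ be the local ring of $\K$ at $q=0$.

Let $J$ be a set with a symmetric $\Z$-valued bilinear form on $\Z[J]$ such that
$i\cdot j\le0$ for $i\ne j$. Call $i$ {\it real} if $i\cdot i>0$ and
{\it imaginary} otherwise. For real $i$ we assume that $i\cdot i$ is even and
that $\langle i,j\rangle:=2(i\cdot j)/(i\cdot i)$ is an integer for all $j$. We
then put $q_i=q^{i\cdot i/2}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. The
divided power $X_i^{(n)}$ of an element or operator $X_i$ attached to $i$ means
$X_i^n/[n]_i!$ if $i$ is real, and $X_i^n$ if $i$ is imaginary.

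Consider the free $\K$-algebra on $\theta_i$ $(i\in J)$, graded by
$|\theta_i|=i$. Let $*$ be the linear map reversing words, and let the bar
involution fix words and invert $q$. For a word $x$, put
\[
\partial_ix=\sum_{x=y\theta_iz}q^{-i\cdot|y|}\,yz,\qquad
\partial_i^*x=\sum_{x=y\theta_iz}q^{-i\cdot|z|}\,yz .
\]
Following \cite[1.2]{Lusztig}, define a bilinear form for which distinct degrees
are orthogonal and
\[
(\theta_{i_1}\cdots\theta_{i_r},\theta_{j_1}\cdots\theta_{j_r})
=\sum_\sigma\ \prod_{a<b,\ \sigma(a)>\sigma(b)}q^{-i_a\cdot i_b},
\]
where $\sigma$ runs over the permutations with $j_{\sigma(a)}=i_a$ for all $a$.
This form is symmetric and $*$-invariant, and
\[
(\theta_ix,y)=(x,\partial_iy),\qquad(x\theta_i,y)=(x,\partial^*_iy).
\]
So its radical is an ideal stable under $*$, $\partial_i$ and $\partial_i^*$.
The radical is also bar-stable, by induction on the degree, since
$\overline{\partial_ix}=q^{i\cdot(|x|-i)}\partial^*_i\overline x$. Let
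$\f=\bigoplus_{\nu\in\N[J]}\f_\nu$ be the quotient by the radical.

Let $M\subset\f$ be the $\cA$-algebra generated by all $\theta_i^{(n)}$. For
$i\in J$, $n\ge1$ and $S\subset J$, define
\[
N_i^n=\sum_{m\ge n}\theta_i^{(m)}M,\qquad N_i=N_i^1,\qquad
R_S=\sum_{k\in S}N_k^*,
\]
\[
V_S=R_S^\perp=\bigcap_{k\in S}\ker\partial_k^*,\qquad
D_{i,S}=(N_i+R_S)^\perp=V_S\cap\ker\partial_i .
\]
Note that $R_S$ is a left ideal of $M$ and that
$\theta_i^{(n)}N_i\subset N_i^{n+1}$.

Fix $S$. Put $\epsilon_i=1$ if $i\in S$ and $\epsilon_i=0$ otherwise, and for
homogeneous $x$ set
\[
F_ix=\theta_ix-\epsilon_i\,q^{-i\cdot|x|}x\theta_i .
\]
The definitions of $\partial^*_k$ and $\partial_j$ give $F_iV_S\subset V_S$ and
\begin{equation}\label{comm}
\partial_jF_ix=q^{-i\cdot j}F_i\partial_jx
+\delta_{ij}\bigl(1-\epsilon_i\,q^{-2i\cdot|x|}\bigr)x .
\end{equation}

\begin{definition}
A pair $(n,\beta)\in\N\times\N[J]$ is {\it singular} for $(i,S)$ if $n\ge1$,
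$i\in S$, and either $i$ is real and $n+\langle i,\beta\rangle>0$, or $i$ is
imaginary and $i\cdot\beta=0$. All other pairs are {\it regular}.
\end{definition}

\begin{lemma}\label{regular}
Let $w,w'\in D_{i,S}$ have degree $\beta$, and let $n\ge0$.
\begin{itemize}
\item[(a)] The vector $F_i^{(n)}w$ is congruent to $\theta_i^{(n)}w$ modulo
$\K R_S$, and it is orthogonal to $N_i^{n+1}+R_S$.
\item[(b)] If $(n,\beta)$ is regular, then $(F_i^{(n)}w,F_i^{(n)}w')=c\,(w,w')$,
where $c\in\cA_0$ is independent of $w,w'$. Moreover $c(0)=n!$ if $i\cdot i=0$,
and $c(0)=1$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=q^{-i\cdot i}$ and $s=\epsilon_iq^{-2i\cdot\beta}$. By \eqref{comm} and
induction on $n$,
\begin{equation}\label{string}
\partial_iF_i^nw=(1+t+\dots+t^{n-1})(1-st^{n-1})F_i^{n-1}w .
\end{equation}
Hence $\partial_i^{n+1}F_i^nw=0$. As $F_i^nw\in V_S$, we get (a), and then
\[
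(F_i^nw,F_i^nw')=(w,\partial_i^nF_i^nw')
=(w,w')\prod_{a=1}^n(1+t+\dots+t^{a-1})(1-st^{a-1}).
\]
In the regular case each $st^{a-1}$ is zero or a positive power of $q$. The sum
$1+t+\dots+t^{a-1}$ equals $a$ if $i\cdot i=0$, lies in $1+q\cA_0$ if
$i\cdot i<0$, and lies in $[a]_i^2(1+q\cA_0)$ if $i$ is real. This proves (b).
\end{proof}

\begin{lemma}\label{singular}
If $(n,\beta)$ is singular for $(i,S)$, then
$\theta_i^{(n)}M_\beta\subset N_i^{n+1}+R_S$.
\end{lemma}

\begin{proof}
We may assume $S=\{i\}$. We first recover the Serre relations. Let $j\ne i$, and
suppose either that $i\cdot j=0$ and $m=0$, or that $i$ is real and
$m=-\langle i,j\rangle$. The vector $F_i^{m+1}\theta_j$ is killed by
$\partial_i^*$, and also by $\partial_i$ in view of \eqref{string}. Every word of
its degree begins or ends with $\theta_i$. Therefore
\begin{equation}\label{serre}
F_i^{m+1}\theta_j=0 .
\end{equation}
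If $i$ is imaginary, then $i\cdot j=0$ for all $j$ occurring in $\beta$. By
\eqref{serre}, $\theta_i^nM_\beta=M_\beta\theta_i^n\subset N_i^*$, as required.

Now let $i$ be real. From
$\partial_i\theta_i^{(a)}=q_i^{1-a}\theta_i^{(a-1)}+q_i^{-2a}\theta_i^{(a)}\partial_i$
we see that $\partial_iM\subset M$. Kashiwara's projector
$\Gamma=\sum_{a\ge0}(-1)^aq_i^{-a(a-1)/2}\theta_i^{(a)}\partial_i^a$ kills
$\theta_i\f$, because
$\partial_i^a\theta_i=q_i^{-2a}\theta_i\partial_i^a+q_i^{1-a}[a]_i\partial_i^{a-1}$.
So $x=x-\Gamma x\in N_i$ for $x\in M\cap\theta_i\f$. Applying $*$, we obtain
\begin{equation}\label{sat}
M\cap\f\theta_i=N_i^* .
\end{equation}

Define an operator $E$ on $\f$ by its values on words:
\[
Ex=\frac{\partial_i^*x-q^{i\cdot(|x|-i)}\partial_ix}{q_i-q_i^{-1}}
=\sum_{x=y\theta_iz}[-\langle i,|z|\rangle]_i\,yz .
\]
It kills $1$, preserves $\f\theta_i$, and commutes with left multiplication by
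$\theta_j$ for $j\ne i$. Together with left multiplication by $\theta_i$, it
makes $\f$ a $U_{q_i}(\mathfrak{sl}_2)$-module in which $\f_\nu$ has weight
$-\langle i,\nu\rangle$. The commutation formula for divided powers
\cite[3.4.2]{Lusztig} gives
$E^{(a)}\theta_i^{(b)}x\in\sum_{c\ge0}\cA\,\theta_i^{(b-c)}E^{(a-c)}x$ for
homogeneous $x$. Hence $E^{(a)}M\subset M$. Iterating \eqref{serre} gives
$\theta_i^{m+r}\theta_j\in\f\theta_i^r$ for all $r\geq 1$. So $\theta_i$ is
locally nilpotent on $\f/\f\theta_i$, and this quotient is integrable.

A vector $u$ of weight $-p<0$ in an integrable $U_{q_i}(\mathfrak{sl}_2)$-module
satisfies
\[
u=\sum_{a\ge p}(-1)^{a-p}\begin{bmatrix}a-1\\a-p\end{bmatrix}_i\theta_i^{(a)}E^{(a)}u ;
\]
see \cite[6.1]{Kas91} or \cite[Lemma 6.3.7]{HK}. Apply this in $\f/\f\theta_i$ to
the image of $M_{\beta+ni}$, where $p=\langle i,\beta\rangle+2n>n$. By
\eqref{sat} we get $M_{\beta+ni}\subset N_i^{n+1}+N_i^*$.
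\end{proof}

\section{Good \texorpdfstring{$\cA$}{A}-modules}

\begin{definition}
An $\cA$-submodule $N\subset\f_\nu$ is {\it good} if $N=\cA H$ for a
finite-dimensional $\Q$-space $H$ of bar-invariant vectors such that
$(H,H)\subset\cA_0$ and the form $(x,y)_0:=(x,y)|_{q=0}$ is positive definite on
$H$.
\end{definition}

Let $N$ be good and let $(h_a)$ be a basis of $H$. Suppose that
$x=\sum c_ah_a$, where the $c_a\in\K$ are not all zero, and let $d$ be the least
of their orders at $q=0$. Then
\begin{equation}\label{order}
(x,x)\in q^{2d}(\gamma+q\cA_0)\quad\text{for some }\gamma>0 .
\end{equation}
Thus the $h_a$ are independent over $\K$, the form is non-degenerate on every
subspace of $\K N$, and
\[
L(N):=\cA_0H=\{x\in\K N\mid(x,x)\in\cA_0\},\qquad
H=\{x\in N\cap L(N)\mid\overline x=x\}.
\]
So we may write $H=H(N)$, and an inclusion $N\subset N'$ of good modules implies
$H(N)\subset H(N')$. It also follows from \eqref{order} that $x\in\K N$ lies in
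$qL(N)$ if and only if $(x,x)\in q\cA_0$, and that a sum of mutually orthogonal
vectors of $\K N$ lies in $L(N)$ only if each of them does.

For $x\in L(N)$, let $[x]$ be the element of $H(N)$ congruent to $x$ modulo
$qL(N)$. It does not change if $N$ is replaced by a larger good module. For a
subspace $X\subset\K N$, put $[X]=\{[x]\mid x\in X\cap L(N)\}$. Orthogonality
inside $H(N)$ always refers to $(\ ,\ )_0$.

\begin{lemma}\label{linear}
Let $N\subset\f_\nu$ be good, and let $\pi$ be the orthogonal projection of
$\f_\nu$ onto $N^\perp$.
\begin{itemize}
\item[(a)] Let $x_1,\dots,x_r\in\f_\nu$ be bar-invariant. Assume that the Gram
matrix of the $\pi x_a$ has entries in $\cA_0$ and is positive definite at $q=0$.
Then $N'=N+\sum\cA x_a$ is good, and $H(N')$ is the orthogonal sum of $H(N)$ and
the span of the $[\pi x_a]$.
\item[(b)] Let $N'\supset N$ be good, and let $x_1,\dots,x_r$ be a basis of the
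orthogonal complement of $H(N)$ in $H(N')$. Then $[\pi x_a]=x_a$, and the
$\pi x_a$ form an $\cA$-basis of $\pi N'$ and an $\cA_0$-basis of
$\pi L(N')=L(N')\cap N^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every element of $\K$ is congruent modulo $q\cA_0$ to a bar-invariant Laurent
polynomial. Apply this to the coordinates of $x_a-\pi x_a$ in a basis of $H(N)$.
We obtain bar-invariant vectors $y_a\in x_a+N$ with $y_a\in\pi x_a+qL(N)$.
Together with a basis of $H(N)$ they span $N'$. The Gram matrix of this family is
regular at $q=0$, where it is block diagonal with positive definite blocks.

(b) The vector $x_a-\pi x_a\in\K N$ pairs with $H(N)$ into $q\cA_0$. The Gram
matrix of $H(N)$ is invertible over $\cA_0$, so $x_a-\pi x_a\in qL(N)$. Hence
$L(N')=L(N)\oplus\bigoplus_a\cA_0\pi x_a$, while $N'=N\oplus\bigoplus_a\cA x_a$.
\end{proof}

\section{The \texorpdfstring{$\cA$}{A}-form of \texorpdfstring{$\f$}{f}}

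\begin{theorem}\label{good}
For all $\nu\in\N[J]$ and $i\in J$, the modules $M_\nu$ and $(N_i)_\nu$ are good.
\end{theorem}

This is clear for $\nu=0$. We fix $\nu\ne0$ and assume the theorem in all degrees
$\beta$ of smaller height. Put $L_\beta=L(M_\beta)$. The map $*$ preserves
goodness, so the $(N_k^*)_\beta$ are good as well. Any sum of modules
$(N_i)_\beta$ and $(N_k^*)_\beta$ is spanned by a subspace of $H(M_\beta)$, and is
therefore good.

\begin{lemma}\label{step}
Let $i\in J$ and $S\subset J$, and assume that $(R_S)_\nu$ is good. Then
$(N_i+R_S)_\nu$ is good, and there is an orthogonal decomposition
\[
H\bigl((N_i+R_S)_\nu\bigr)=H\bigl((R_S)_\nu\bigr)\oplus
\bigoplus_n\bigl[F_i^{(n)}(D_{i,S})_{\nu-ni}\bigr],
\]
where $n$ runs over the positive integers such that $(n,\nu-ni)$ is regular for
$(i,S)$.
\end{lemma}

\begin{proof}
Put $X^n=(N_i^n+R_S)_\nu$, so that $X^n=(R_S)_\nu$ for large $n$. Let $n\ge1$ be
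such that $\beta=\nu-ni\in\N[J]$, and suppose that $X^{n+1}$ is good. We have
$X^n=X^{n+1}+\theta_i^{(n)}M_\beta$. If $(n,\beta)$ is singular, then
$X^n=X^{n+1}$ by Lemma \ref{singular}.

If $(n,\beta)$ is regular, apply Lemma \ref{linear}(b) to
$(N_i+R_S)_\beta\subset M_\beta$. It gives bar-invariant vectors $x_a$ that span
$M_\beta$ modulo $N_i+R_S$, and whose projections $w_a$ to $D_{i,S}$ form an
$\cA_0$-basis of $L_\beta\cap D_{i,S}$. Since
$\theta_i^{(n)}(N_i+R_S)\subset N_i^{n+1}+R_S$, we have
$X^n=X^{n+1}+\sum\cA\,\theta_i^{(n)}x_a$. By the same inclusion and Lemma
\ref{regular}(a), the projection of $\theta_i^{(n)}x_a$ to $(X^{n+1})^\perp$ is
$F_i^{(n)}w_a$. By Lemma \ref{regular}(b), Lemma \ref{linear}(a) applies. So $X^n$
is good, and $H(X^n)$ is the orthogonal sum of $H(X^{n+1})$ and
$[F_i^{(n)}(D_{i,S})_\beta]$. Descending induction on $n$ finishes the proof.
\end{proof}

Taking $S=\emptyset$, we find that every $(N_i)_\nu$ is good. Put
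$H_i=H((N_i)_\nu)$. Then $(N_k^*)_\nu$ is good with $H((N_k^*)_\nu)=H_k^*$, so we
may also take $S=\{k\}$.

\begin{proposition}\label{pair}
Let $i,k\in J$.
\begin{itemize}
\item[(a)] $(H_i,H_k^*)\subset\cA_0$.
\item[(b)] $H_i=(H_i\cap H_k^*)\oplus Y_{ik}$ for a subspace $Y_{ik}$ with
$(Y_{ik},H_k^*)_0=0$.
\item[(c)] $H_i=\sum_{j\in J}(H_i\cap H_j^*)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Both spaces lie in $H((N_i+N_k^*)_\nu)$.

(b) Take $S=\{k\}$. Let $(n,\beta)$ be regular, with $n\ge1$ and $\beta=\nu-ni$,
and let $w\in L_\beta\cap D_{i,S}$. The vector $z=\theta_i^{(n)}w-F_i^{(n)}w$ lies
in $\K N_k^*$, so it is orthogonal to $F_i^{(n)}w$. Lemma \ref{regular}(b), used
for both $\emptyset$ and $\{k\}$, gives
\[
(z,z)=(\theta_i^{(n)}w,\theta_i^{(n)}w)-(F_i^{(n)}w,F_i^{(n)}w)\in q\cA_0 .
\]
Hence $[F_i^{(n)}w]=[\theta_i^{(n)}w]\in H_i$. Lemma \ref{step} now says that
$H((N_i+N_k^*)_\nu)$ is the orthogonal sum of $H_k^*$ and
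\begin{equation}\label{Y}
Y_{ik}:=\bigoplus_{n\ge1,\ (n,\nu-ni)\text{ regular}}
\bigl[\theta_i^{(n)}(D_{i,\{k\}})_{\nu-ni}\bigr]\ \subset\ H_i .
\end{equation}
Intersecting with $H_i$ proves (b).

(c) By (b), it suffices to show that every $y\in\bigcap_jY_{ij}$ is zero. By Lemma
\ref{step} for $S=\emptyset$, we can write $y=\sum_{n\ge1}[\theta_i^{(n)}u_n]$
with $u_n\in L_{\nu-ni}\cap\ker\partial_i$. By Lemma \ref{regular}(b), $y$
determines the classes $[u_n]$. For any given $j$, \eqref{Y} allows us to choose
the $u_n$ orthogonal to $N_j^*$. So $[u_n]$ is orthogonal to
$H((N_j^*)_{\nu-ni})$ for every $j$. If $\nu\ne ni$, these spaces span
$H(M_{\nu-ni})$, because $M=\sum_jN_j^*$ in non-zero degrees; thus $[u_n]=0$. If
$\nu=ni$, then $(n,0)$ is singular for $(i,\{i\})$, and $y\in Y_{ii}$ again gives
$[u_n]=0$. Hence $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Put $H=\sum_iH_i$. Only the indices occurring in $\nu$ contribute, so $H$ is
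finite-dimensional. It consists of bar-invariant vectors and spans
$M_\nu=\sum_i(N_i)_\nu$. Proposition \ref{pair}(c) and its image under $*$ show
that $H=\sum_kH_k^*$. Hence $(H,H)\subset\cA_0$ by Proposition \ref{pair}(a). It
remains to prove that $(\ ,\ )_0$ is positive definite on $H$. For this we tensor
$H$ and its subspaces with $\mathbf R$ over $\Q$.

The form is positive definite on $H_k^*$, so there is an orthogonal projection
$p_k:H\to H_k^*$. The operator $T=\sum_kp_k$ is self-adjoint, and
\begin{equation}\label{T}
(Tx,x)_0=\sum_k(p_kx,p_kx)_0 .
\end{equation}
By Proposition \ref{pair}(b), every $p_k$ preserves $H_i$. By Proposition
\ref{pair}(c), no non-zero vector of $H_i$ is killed by all $p_k$. Thus $T$
restricts to a positive definite operator on the Euclidean space $H_i$. It follows
that $H=\sum_iH_i$ is spanned by eigenvectors of $T$ with positive eigenvalues.
Distinct eigenspaces are orthogonal. If $Tx=cx$ with $x\ne0$ and $c>0$, then some
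$p_kx$ is non-zero, and \eqref{T} gives $(x,x)_0>0$. So the form is positive
definite on each eigenspace, and hence on $H$.
\end{proof}

\section{Existence and uniqueness of global bases}

Put $L=\bigoplus_\nu L(M_\nu)$ and fix $S\subset J$. By Theorem \ref{good}, there
is an orthogonal projection $\pi:\f\to V_S$ with kernel $\K R_S$. Since
$F_iV_S\subset V_S$, we have $\pi(\theta_ix)=F_i\pi(x)$. We give
$V_S\cong\f/\K R_S$ the involution $\pi(x)\mapsto\pi(\overline x)$.

\begin{proposition}\label{lattice}\
\begin{itemize}
\item[(a)] There is a homogeneous basis of $V_S$, fixed by its involution, that is
both an $\cA$-basis of $\pi M$ and an $\cA_0$-basis of $L\cap V_S=\pi L$.
\item[(b)] For each $i\in J$, we have $V_S=\bigoplus_{n\ge0}F_i^nD_{i,S}$ and
$L\cap V_S=\bigoplus_{n\ge0}F_i^{(n)}(L\cap D_{i,S})$.
\item[(c)] $L\cap V_S=\cA_01+\sum_{i\in J}(L\cap F_iV_S)$.
\end{itemize}
\end{proposition}

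\begin{proof}
(a) Apply Lemma \ref{linear}(b) to $(R_S)_\nu\subset M_\nu$.

(b) The orthogonal complement of $F_iV_S=\pi(\theta_i\f)$ in $V_S$ is $D_{i,S}$.
By induction on the degree, $V_S=\sum_nF_i^nD_{i,S}$, and this sum is orthogonal
by Lemma \ref{regular}(a). So a vector lies in $L$ if and only if all its
components do. Let $w\in(D_{i,S})_\beta$. If $(n,\beta)$ is regular, then
$F_i^{(n)}w\in L$ if and only if $w\in L$, by Lemma \ref{regular}(b). If it is
singular, then $F_i^{(n)}w$ lies in $\K(N_i^{n+1}+R_S)$ by Lemma \ref{singular}.
It is also orthogonal to this space, so it is zero.

(c) For $\nu\ne0$ we have $L(M_\nu)=\sum_i\cA_0H_i$, and
$\pi H_i\subset L\cap F_iV_S$.
\end{proof}

Now take $J=I^\infty$ with $j\cdot k=(\alpha_j,\alpha_k)$. Given $\lambda\in P^+$,
let $\widetilde J=J\sqcup\{\diamond\}$ with
\[
\diamond\cdot\diamond=0,\qquad j\cdot\diamond=-(\alpha_j,\lambda)\quad(j\in J).
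\]
Both $J$ and $\widetilde J$ satisfy the assumptions of Section 2. Let
$\widetilde\f\supset\f$ be the algebra attached to $\widetilde J$. In it we take
$S=J$, and we let $\widetilde V$ be the part of $V_S$ of degree one in $\diamond$.
A word of degree one in $\diamond$ either ends with $\theta_\diamond$ or lies in
$R_S$. Hence $\widetilde V=\pi(\f\theta_\diamond)$, and the part of $\pi M$ in
$\widetilde V$ is spanned by the vectors $\pi(x\theta_\diamond)$, where $x$ runs
over the monomials in the $\theta_j^{(n)}$ $(j\in J)$.

\begin{proposition}\label{model}\
\begin{itemize}
\item[(a)] There is an algebra isomorphism $U^-\cong\f$ that sends $\tb_j$ to
$\theta_j$ and identifies $e'_j$ with $\partial_j$.
\item[(b)] The map $xv_\lambda\mapsto\pi(x\theta_\diamond)$ $(x\in U^-=\f)$ is an
isomorphism $V(\lambda)\cong\widetilde V$. It identifies $\tb_j$ with $F_j$ and
$-\tau_j^{-1}K_j\ta_j$ with $\partial_j$.
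\end{itemize}
\end{proposition}

\begin{proof}
In each case the two spaces are quotients of the free algebra on $J$, graded by
weights. We compare the two kernels.

The two operators to be identified kill the generating vector, and they satisfy
the same commutation rule with left multiplication by the generators. In (a) this
is Proposition \ref{prim}(c). In (b), Proposition \ref{prim}(b) shows that
$d_j=-\tau_j^{-1}K_j\ta_j$ satisfies
\[
d_j\tb_k=q^{-j\cdot k}\tb_kd_j+\delta_{jk}(1-K_j^2).
\]
This agrees with \eqref{comm}, because $K_j$ acts on $xv_\lambda$ by
$q^{-j\cdot(\beta+\diamond)}$ when $x$ is a word of degree $\beta$. Thus in each
case both operators are induced by one operator $\widehat d_j$ on the free
algebra.

In all four spaces, a weight vector below the top weight that is killed by all
these operators is zero. For $U^-$ this is Proposition \ref{prim}(d), and for
$V(\lambda)$ it follows from irreducibility. In $\f$ and in $\widetilde V$, such a
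vector is orthogonal to every word. Therefore an element $x$ of non-zero weight in
the free algebra belongs to either kernel if and only if all $\widehat d_jx$ do.
By induction on the height, the kernels coincide.
\end{proof}

We can now prove the theorem of Fan, Kang, Kim and Tong \cite{FKKT}.

\begin{theorem}\label{main}
For every Borcherds-Cartan datum and every $\lambda\in P^+$, the natural maps
\begin{align*}
U^-_{\mathbb A}(\g)\cap\cL(\infty)\cap\cL(\infty)^-
&\longrightarrow\cL(\infty)/q\cL(\infty),\\
V(\lambda)^{\mathbb A}\cap\cL(\lambda)\cap\cL(\lambda)^-
&\longrightarrow\cL(\lambda)/q\cL(\lambda)
\end{align*}
are isomorphisms.
\end{theorem}

\begin{proof}
Let $W$ be $U^-$ or $V(\lambda)$, with generating vector $w_0$, lattice $\cL$ and
$\mathbb A$-form $W^{\mathbb A}$. By Proposition \ref{model} we identify $W$ with
$V_\emptyset=\f$ or with $\widetilde V$. This respects the involutions, and it
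identifies $W^j$ with $W\cap D_{j,S}$ and $W^{\mathbb A}$ with the
$\mathbb A$-span of $W\cap\pi M$.

Let $\cL'$ be the $\mathbb A_0$-span of $L\cap W$ in $\F(q)\otimes_\K W$. The
constants $\kappa_{j,n}$ in \eqref{kas} lie in $\F^\times$, so Proposition
\ref{lattice}(b) gives
\[
\widetilde f_j\cL'=\sum_{n\ge1}\mathbb A_0\,F_j^{(n)}(L\cap W^j)
=\mathbb A_0\,(L\cap F_jW).
\]
By Proposition \ref{lattice}(c),
\[
\cL'=\mathbb A_0w_0+\sum_{j\in I^\infty}\widetilde f_j\cL' .
\]
(For $W=\widetilde V$, the index $\diamond$ contributes only
$\mathbb A_0\theta_\diamond$, since $V_S\cap\f=\K1$.) Induction on the height now
shows that $\cL'=\cL$.

By Proposition \ref{lattice}(a), $W$ has a bar-invariant basis $(g_a)$ that is an
$\mathbb A$-basis of $W^{\mathbb A}$ and an $\mathbb A_0$-basis of $\cL$. It is
then an $\mathbb A_\infty$-basis of $\cL^-$. As
$\mathbb A\cap\mathbb A_0\cap\mathbb A_\infty=\F$, we conclude that
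\[
W^{\mathbb A}\cap\cL\cap\cL^-=\bigoplus_a\F g_a\xrightarrow{\ \sim\ }\cL/q\cL .
\qedhere
\]
\end{proof}

\begin{definition}
Let $G_\infty$ and $G_\lambda$ be the inverses of the isomorphisms in Theorem
\ref{main}. The {\it global bases} of $U^-_{\mathbb A}(\g)$ and
$V(\lambda)^{\mathbb A}$ are $G_\infty(\mathcal B(\infty))$ and
$G_\lambda(\mathcal B(\lambda))$.
\end{definition}

\begin{remark}
(1) Bozec's theorem that $\mathcal B(\infty)$ and $\mathcal B(\lambda)$ are bases
of the quotients \cite{Bozec16} enters only in this definition. We have neither
used nor reproved it.

(2) The space $\bigoplus_a\F g_a$ is fixed pointwise by the bar involution. Hence
$G_\infty(b)$, and likewise $G_\lambda(b)$, is the unique bar-invariant element of
$W^{\mathbb A}\cap\cL$ with class $b$.

(3) The proof works for any constants $\kappa_{j,n}\in\F^\times$, so it covers the
modified operators of \cite{FHKK}. For $I^{\rm im}=\emptyset$ it gives Kashiwara's
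balanced triples \cite{Kas91} for all symmetrizable Kac-Moody algebras.
\end{remark}

\end{document}
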